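\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\RG}{\mathbb{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{On subgraph-to-clique densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let \(F\) be an arbitrary graph with maximum degree \(\Delta\ge1\), and let \(r\ge C\Delta\), where \(C\) is an absolute constant. We determine, at every density, the asymptotically minimum number of \(r\)-cliques in a graph with a prescribed number of copies of \(F\). The minimum is attained by the Lov\'asz--Simonovits graphs and is a piecewise concave function of the \(F\)-density. Unless \(F\) is a disjoint union of cliques, the extremal structure is unique wherever the minimum is positive. For these \(r\), this extends the clique density theorem of Reiher and the clique-to-clique theorem of Ma, Wang and Zhu and of Li, Liu and Zhang from cliques to all graphs \(F\). The linear dependence on \(\Delta\) is necessary: at densities close to one, the bound holds for all \(r>(3\Delta+1)/2\), and it can fail for every \(3\le r<(3\Delta+1)/2\).
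\end{abstract}

\section{Introduction}\label{SEC:Intro}
\noindent
For graphs \(F\) and \(G\), let \(t(F,G)\) be the probability that a uniformly random map \(V(F)\to V(G)\) is a homomorphism. For fixed \(F\) and large \(G\), this is the density of labeled copies of \(F\) in \(G\), up to an error \(o(1)\). We study the \emph{\(F\to K_r\) problem}: how small can \(t(K_r,G)\) be when \(t(F,G)\) is prescribed?

For \(F=K_2\), this is the supersaturation problem attached to Tur\'an's theorem~\cite{turan}. Lov\'asz and Simonovits~\cite{LS} proposed the following extremal graphs. Given \(q\in(0,1]\), let \(k=\lfloor1/q\rfloor\) and define \(x,z\) by
\begin{equation}\label{eq:xz}
kx+z=1,\qquad kx^2+z^2=q,\qquad 0\le z<x.
\end{equation}
Let \(T_{q,n}\) be the complete multipartite graph on \(n\) vertices with \(k\) classes of size \(\lfloor xn\rfloor\) and one class containing the remaining vertices, and let \(T_{0,n}=K_n\). Thus \(q\) is the limiting density of non-edges, and the \emph{critical points} \(q=1/k\) correspond to Tur\'an graphs. Put
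\[
\Psi_F(q)=\lim_{n\to\infty}t(F,T_{q,n})\qquad\text{and}\qquad \Psi_r=\Psi_{K_r}.
\]
These functions are continuous, and \(\Psi_r\) decreases strictly from \(1\) to \(0\) on \([0,1/(r-1)]\).

Bollob\'as~\cite{bollobas} solved the \(K_s\to K_r\) problem at the critical points. The asymptotic optimality of \(T_{q,n}\) for the \(K_2\to K_r\) problem at all densities was proved by Razborov~\cite{razborov} for \(r=3\), by Nikiforov~\cite{nikiforov} for \(r=4\), and by Reiher~\cite{reiher} for all \(r\). Recently, Ma, Wang and Zhu~\cite{MWZ} and Li, Liu and Zhang~\cite{LLZ} replaced \(K_2\) by any clique. Their result can be stated as follows.

\begin{theorem}[\cite{MWZ,LLZ}, The clique-to-clique theorem]\label{THM:cliques}
Let \(r>s\ge2\) and \(0\le q\le1/(r-1)\). If a graph \(G\) satisfies \(t(K_r,G)\le\Psi_r(q)\), then \(t(K_s,G)\le\Psi_s(q)\).
\end{theorem}

Ma, Wang and Zhu went on to consider the function \(\varphi_{F,H}\), the asymptotically least \(H\)-density of a graph whose \(F\)-density is at least a given value. They asked for which pairs \((F,H)\) it is piecewise concave~\cite[Problem~6.3]{MWZ}.

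For a general graph \(F\), work on \(\varphi_{F,K_r}\) has concentrated on the point where it becomes positive. Locating this point is the generalized Tur\'an problem of Alon and Shikhelman~\cite{AS}. Gerbner and Palmer~\cite{GP} conjectured that, for every \(F\) and all large \(r\), the Tur\'an graph has the most copies of \(F\) among \(K_r\)-free graphs. Morrison, Nir, Norin, Rz\k{a}\.zewski and Wesolek~\cite{MNNRW} proved this for \(r>300v(F)^9\). The condition was later weakened to \(r>168e(F)\) by Wang, Kang and Zhao~\cite{WKZ}, and to \(r\) at least linear in \(v(F)\) by Zhao, Kang and Wang~\cite{ZKW}. Above this point, there is a qualitative supersaturation theorem of Halfpap and Palmer~\cite{HP}, and there are bounds for particular graphs such as stars~\cite{CNR,GNV}.

We determine the whole function \(\varphi_{F,K_r}\) for every graph \(F\), once \(r\) is at least a constant multiple of the maximum degree of \(F\). The number of vertices of \(F\) plays no role.

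\begin{theorem}\label{THM:ordinary-main}
There is an absolute constant \(C\) with the following property. Let \(F\) be a graph with maximum degree \(\Delta\ge1\), and let \(r\ge C\Delta\). Then for every \(q\in[0,1/(r-1)]\) and every graph \(G\),
\begin{equation}\label{eq:main}
t(K_r,G)\le\Psi_r(q)\quad\Longrightarrow\quad t(F,G)\le\Psi_F(q).
\end{equation}
\end{theorem}

We shall see that \(\Psi_F\) is strictly decreasing on \([0,1/(r-1)]\). So the theorem says that
\[
t(K_r,G)\ge\Psi_r\bigl(\Psi_F^{-1}(t(F,G))\bigr),
\]
where \(\Psi_F^{-1}(y)\) is read as \(1/(r-1)\) for \(y\le\Psi_F(1/(r-1))\). The graphs \(T_{q,n}\) show that this is asymptotically sharp at every density. Hence \(\varphi_{F,K_r}=\Psi_r\circ\Psi_F^{-1}\), up to the factors \(|\Aut(F)|\) and \(r!\) that convert labeled copies into unlabeled ones. The endpoint \(q=1/(r-1)\) is the asymptotic form of the Gerbner--Palmer conjecture, and Theorem~\ref{THM:ordinary-main} is its sharp supersaturation version.

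The next result answers the question of Ma, Wang and Zhu for every \(F\) and all but finitely many cliques \(H\).

\begin{theorem}\label{THM:concave}
Under the assumptions of Theorem~\ref{THM:ordinary-main}, the function \(\Psi_r\circ\Psi_F^{-1}\) is strictly concave on \([\Psi_F(1/k),\Psi_F(1/(k+1))]\) for every \(k\ge r-1\). In particular, \(\varphi_{F,K_r}\) is piecewise concave.
\end{theorem}

The dependence on \(\Delta\) in Theorem~\ref{THM:ordinary-main} is best possible up to the value of \(C\), even for bipartite \(F\). At high densities we find where the transition occurs.

\begin{theorem}\label{THM:threshold}
Let \(F\) be a graph with maximum degree \(\Delta\ge1\), and let \(r\ge3\).
\begin{enumerate}
\item[(1)] If \(r>(3\Delta+1)/2\), then there is \(q_1>0\) such that \eqref{eq:main} holds for all \(q\le q_1\) and all graphs \(G\).
\item[(2)] If \(r<(3\Delta+1)/2\) and \(F\) is \(\Delta\)-regular and triangle-free, then there is no such \(q_1\).
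\end{enumerate}
\end{theorem}

Section~\ref{SEC:Graphons} restates the main theorem for graphons and isolates its central case, and Section~\ref{SEC:Overview} describes the strategy. The auxiliary lemmas are proved in Section~\ref{SEC:Lemmas} and the theorems in Section~\ref{SEC:MainProof}. Section~\ref{SEC:concluding} contains a stability theorem and an open problem. All constants implied by \(O(\cdot)\) are absolute.

\section{Graphons and Small Non-degrees}\label{SEC:Graphons}
\noindent
A \emph{graphon} is a symmetric measurable function \(W\colon\Omega^2\to[0,1]\) on a probability space, and
\[
t(F,W)=\int\prod_{ab\in E(F)}W(y_a,y_b)\,\dd y .
\]
Two graphons are \emph{weakly isomorphic} if all these densities agree. Up to weak isomorphism, graphons form a compact space on which each \(t(F,\cdot)\) is continuous; see~\cite{lovasz}. Theorem~\ref{THM:cliques} holds for graphons~\cite[Theorem~1.3]{LLZ}, and we use it in that form.

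Let \(T_q\) be the limit of the graphs \(T_{q,n}\), so that \(\Psi_F(q)=t(F,T_q)\). The parameters in \eqref{eq:xz} satisfy \(q\le x\le2q\), because \(q\ge kx^2\) and \(2kx\ge1\). Derivatives with respect to \(q\) are always taken from the left, so that \(k\) stays fixed. By Appendix~\ref{APP:calc},
\begin{equation}\label{eq:derivatives}
\frac{\dd}{\dd q}(kx^j+z^j)=\frac j2\sum_{i=0}^{j-2}x^iz^{j-2-i}
\qquad\text{and}\qquad
\Psi_r'(q)=-\frac{r!}{2}\binom{k-1}{r-2}x^{r-2}.
\end{equation}

We write \(\iota(F)\) for the number of induced three-vertex paths in \(F\), and \(\kappa(F)\) for the number of triangles. Thus \(\iota(F)=0\) exactly when \(F\) is a disjoint union of cliques. If \(F\) has maximum degree at most \(\Delta\), then
\begin{equation}\label{eq:cherries}
\iota(F)+3\kappa(F)=\sum_{a\in V(F)}\binom{\deg a}{2}\le(\Delta-1)e(F).
\end{equation}
Since every graph can be viewed as a graphon, the following statement contains Theorem~\ref{THM:ordinary-main}.

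\begin{theorem}\label{THM:Main}
There is an absolute constant \(C\) with the following property. Let \(F\) have maximum degree \(\Delta\ge1\), let \(r\ge C\Delta\), and let \(0\le q_0\le1/(r-1)\). Every graphon \(W\) with \(t(K_r,W)\le\Psi_r(q_0)\) satisfies \(t(F,W)\le\Psi_F(q_0)\). If \(\iota(F)>0\), then the last inequality is strict unless \(W\) is weakly isomorphic to \(T_{q_0}\).
\end{theorem}

Given a graphon \(W\), put \(U=1-W\). The \emph{non-degree} of a point \(v\) is \(d(v)=\int U(v,u)\,\dd u\), and we set
\[
q(W)=\int d(v)\,\dd v,\qquad D(W)=\operatorname*{ess\,sup}_v d(v),\qquad s_j(W)=\int d(v)^{j-1}\,\dd v .
\]
In particular, \(s_j(T_q)=kx^j+z^j\). Most of the work goes into graphons whose non-degrees are all small.

\begin{theorem}\label{THM:core}
There is an absolute constant \(c>0\) with the following property. Let \(F\) have maximum degree \(\Delta\ge1\), let \(j>(3\Delta+1)/2\) be an integer, and put
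\[
\sigma=1-\frac{3(\Delta-1)}{2(j-2)}>0 .
\]
Let \(0\le q_0\le1/(j-1)\), and let \(W\) be a graphon with \(D(W)\le c\sigma/j\) and \(t(K_j,W)\le\Psi_j(q_0)\). Then \(t(F,W)\le\Psi_F(q_0)\). If \(\iota(F)>0\), then the last inequality is strict unless \(W\) is weakly isomorphic to \(T_{q_0}\).
\end{theorem}

\section{Proof Overview}\label{SEC:Overview}
\noindent
Let \(W\) be a graphon and \(q=q(W)\). We measure how far \(W\) is from \(T_q\) by
\[
\eps=t(K_3,W)-\Psi_3(q),\qquad
\tau=\int U(v,u)U(v,u')W(u,u')\,\dd v\,\dd u\,\dd u',\qquad
\beta=\eps+\tau .
\]
Razborov's theorem~\cite{razborov} states that \(\eps\ge0\). The quantity \(\tau\) is the density of induced three-vertex paths in the complement, and it vanishes on complete multipartite graphons. Since \(t(K_3,U)=s_3(W)-\tau\), inclusion--exclusion gives \(t(K_3,W)=1-3q+2s_3(W)+\tau\). Hence
\begin{equation}\label{eq:eps}
\eps=2\bigl(s_3(W)-s_3(T_q)\bigr)+\tau\ge0 .
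\end{equation}

When the non-degrees are small, \(\log t(F,W)\) has a convergent cluster expansion. This tool goes back to Sokal's work on chromatic polynomials~\cite{sokal}. It was applied to homomorphism densities by Borgs, Chayes, Kahn and Lov\'asz~\cite{BCKL}, and Zhao, Kang and Wang~\cite{ZKW} used a cluster method for the Gerbner--Palmer problem. Convergence alone is not enough here, because an exact bound leaves no room for an error that fails to vanish at \(T_q\). We need three further ingredients.

The first is a linear stability estimate: every term of the expansion for \(W\) differs from the corresponding term for \(T_q\) by at most a multiple of \(\beta\) (Lemmas~\ref{LEM:moments} and~\ref{LEM:weights}). This settles Theorem~\ref{THM:core} when \(\tau\le\eps\).

When \(\tau>\eps\), the leading term gains a multiple of \(\iota(F)\tau\), but this may be smaller than the error if \(F\) is close to a union of cliques. The second ingredient is to work instead with
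\begin{equation}\label{eq:Xi-intro}
\Xi_F(W)=\log t(F,W)-\sum_{a\in V(F)}\frac{\log t(K_{\deg a+1},W)}{\deg a+1}.
\end{equation}
The subtracted sum is the usual clique benchmark in counting problems for graphs with given degrees; see, for example,~\cite{LeeSeo}. Theorem~\ref{THM:cliques} controls it without loss, and we show that the whole expansion of \(\Xi_F\) is bounded in proportion to \(\iota(F)\) (Lemma~\ref{LEM:partition}).

Finally, as in~\cite{razborov,nikiforov,reiher,MWZ}, we consider a graphon that violates the desired inequality as much as possible. The third ingredient (Lemma~\ref{LEM:nondegree}) converts its first-order optimality condition into the bound \(D(W)=O(1/r)\), whatever the size of \(F\). Theorem~\ref{THM:core} then applies.

\section{Auxiliary Lemmas}\label{SEC:Lemmas}
\noindent
In Lemmas~\ref{LEM:moments} and~\ref{LEM:weights}, \(W\) is a graphon with \(q=q(W)\) and \(D=D(W)>0\). We first compare its non-degrees with those of \(T_q\).

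\begin{lemma}\label{LEM:moments}
For every integer \(j\ge3\), we have \(|s_j(W)-s_j(T_q)|\le j^3(2D)^{j-3}\beta\).
\end{lemma}

\begin{proof}
Let \(\psi\) be a polynomial with \(\psi(0)=0\) and \(0\le\psi'''\le M\) on \([0,2D]\), and put \(\phi(y)=\psi(y)/y\). We claim that
\begin{equation}\label{eq:three-convex}
\int\phi(d(v))\,\dd v\ \ge\ k\psi(x)+\psi(z)-\frac M3\tau .
\end{equation}
This implies the lemma. Indeed, take \(M=j(j-1)(j-2)(2D)^{j-3}\), and apply \eqref{eq:three-convex} to \(y^j\) and to \(My^3/6-y^j\). Together with \eqref{eq:eps}, this gives
\[
-\frac M3\tau\le s_j(W)-s_j(T_q)\le\frac M{12}(\eps-\tau)+\frac M3\tau .
\]

In proving \eqref{eq:three-convex}, we may assume that \(\psi'''>0\) on \([0,2D]\), by adding a small multiple of \(y^3\) and passing to the limit. We may also assume that \(W\) is a step function, since averaging \(W\) over finite partitions approximates it in \(L^1\), preserves \(q\), and keeps the non-degrees at most \(D\). Let the steps have measures \(\omega^0_i\), and let \(W_{il}\) and \(U_{il}\) be the values of \(W\) and \(U\) on them. As \(\phi(y)=\int_0^1\psi'(sy)\,\dd s\), we have \(0\le\phi''\le M/3\) on \([0,2D]\).

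We now let the weights vary in the box \(0\le\omega_i\le\omega^0_i\), without normalizing them. Put
\[
d_i=\sum_l\omega_lU_{il},\qquad N=\sum_i\omega_i,\qquad Q=\sum_i\omega_id_i,\qquad
\tau(\omega)=\sum_{i,l,m}\omega_i\omega_l\omega_mU_{il}U_{im}W_{lm}.
\]
If \(Q>0\), redefine \(k,x,z\) by \(kx+z=N\), \(kx^2+z^2=Q\) and \(0\le z<x\), and put \(L=k\psi(x)+\psi(z)\). Note that \(x\le2Q/N\le2D\). If \(Q=0\), put \(L=N\phi(0)\). The function
\[
\Gamma(\omega)=\sum_i\omega_i\phi(d_i)+\frac M3\tau(\omega)-L
\]
is continuous on the box, and \eqref{eq:three-convex} says that \(\Gamma(\omega^0)\ge0\). Let \(\omega\) minimize \(\Gamma\). If \(Q=0\) or \(z=0\), then \(\Gamma(\omega)\ge0\) by Jensen's inequality. So assume that \(0<z<x\). Then \(L\) is locally a smooth function of \((N,Q)\), and differentiation with respect to \(x\) and \(z\) shows that
\begin{equation}\label{eq:secant}
\psi'(y)=L_N+2yL_Q\qquad\text{for }y\in\{z,x\}.
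\end{equation}

Fix \(i\) with \(\omega_i>0\). For every \(l\) we have \(d_i-d_l\le\sum_m\omega_mU_{im}W_{lm}\), and therefore
\[
\sum_l\omega_lU_{il}\phi'(d_l)\ge d_i\phi'(d_i)-\frac M3\sum_{l,m}\omega_l\omega_mU_{il}U_{im}W_{lm}
\ge d_i\phi'(d_i)-\frac M3\frac{\partial\tau}{\partial\omega_i}.
\]
Since \(\omega_i\) can be decreased, and since \(\phi(y)+y\phi'(y)=\psi'(y)\), it follows that
\[
0\ge\frac{\partial\Gamma}{\partial\omega_i}\ge\psi'(d_i)-L_N-2d_iL_Q .
\]
As \(\psi'\) is strictly convex, \eqref{eq:secant} now forces \(d_i\in[z,x]\).

Let \(\ell\) be the affine function that agrees with \(\phi\) at \(z\) and \(x\). On \([z,x]\) we have \(\phi(y)\ge\ell(y)-\frac M6(x-y)(y-z)\). Moreover,
\[
\sum_i\omega_i\ell(d_i)=L\qquad\text{and}\qquad
\sum_i\omega_i(x-d_i)(d_i-z)=kx^3+z^3-\sum_i\omega_id_i^2\le\frac{\tau(\omega)}2 ,
\]
where the inequality is \eqref{eq:eps} for the step graphon with weights \(\omega_i/N\), multiplied by \(N^3\). Hence \(\Gamma(\omega)\ge(\frac13-\frac1{12})M\tau(\omega)\ge0\).
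\end{proof}

Next we set up the cluster expansion. A \emph{weight} \(w\) assigns a complex number \(w(G)\) to each isomorphism type of connected graphs \(G\) with at least two vertices; we put \(w(G)=0\) for disconnected \(G\). Let \(\st(G)\) be the number of spanning trees of \(G\), and let
\[
\BB_\theta=\bigl\{w:\ |w(G)|\le\st(G)\,\theta^{v(G)-1}\text{ for all }G\bigr\}.
\]
For a graph \(F\), define
\[
Z_F(w)=\sum_{\mathcal S}\prod_{S\in\mathcal S}w(F[S]),
\]
where \(\mathcal S\) runs over all families of disjoint subsets of \(V(F)\), each of size at least two. The empty family contributes \(1\). Note that \(Z_F\) is multiplicative over the components of \(F\).

For a graphon \(W\), put
\[
w_W(G)=\sum_{G'}(-1)^{e(G')}t(G',U),\qquad \mu(G)=\sum_{G'}(-1)^{e(G')},
\]
where \(G'\) runs over the connected spanning subgraphs of \(G\). Expanding \(\prod_{ab\in E(F)}(1-U(y_a,y_b))\) and grouping the terms by their components gives \(t(F,W)=Z_F(w_W)\). We use Penrose's classical inequality \(|\mu(G)|\le\st(G)\); see~\cite{sokal}.

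\begin{lemma}\label{LEM:weights}
Let \(\theta=6D\). Then \(w_W,w_{T_q}\in\BB_\theta\) and \(w_W-w_{T_q}\in54\beta\theta^{-2}\BB_\theta\). In particular, if \(\beta=0\), then \(W\) is weakly isomorphic to \(T_q\).
\end{lemma}

\begin{proof}
Let \(G\) be connected with \(j\ge2\) vertices. Form a random graph \(\RG\) on \(V(G)\) by choosing independent points \(y_a\) and then joining each pair \(a,b\) independently with probability \(U(y_a,y_b)\). Then \(w_W(G)=\EE\,\mu(G\cap\RG)\). A fixed tree on \(V(G)\) lies in \(\RG\) with probability at most \(D^{j-1}\), so \(w_W\in\BB_D\). In the same way \(w_{T_q}\in\BB_x\subseteq\BB_{2D}\). Both weights take the value \(-q\) on \(K_2\), so we may assume that \(j\ge3\).

We claim that every tree \(T\) on \(V(G)\) satisfies
\begin{equation}\label{eq:incomplete}
\Pr(T\subseteq\RG\text{ and }\RG\text{ is not complete})\le\binom j2\tau D^{j-3}.
\end{equation}
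If this event occurs, choose a non-edge \(ab\) of \(\RG\) whose ends are as close as possible in \(T\). Let \(b'\) be the neighbor of \(b\) on the path of \(T\) from \(b\) to \(a\). By minimality, \(ab'b\) is an induced path in \(\RG\). It extends to a spanning tree of \(T+ab'\). Integrating out the other \(j-3\) vertices one leaf at a time shows that each pair \(ab\) contributes at most \(\tau D^{j-3}\). This proves \eqref{eq:incomplete}.

Let \(P\) be the probability that \(\RG\) is complete. Applying \eqref{eq:incomplete} to the spanning trees of \(G\), and then to a star, we obtain
\[
|w_W(G)-\mu(G)P|\le\st(G)\binom j2\tau D^{j-3}\qquad\text{and}\qquad|P-s_j(W)|\le\binom j2\tau D^{j-3}.
\]
The random graph associated with \(T_q\) is a disjoint union of cliques, so
\begin{equation}\label{eq:LS-weight}
w_{T_q}(G)=\mu(G)s_j(T_q)=\mu(G)(kx^j+z^j).
\end{equation}
By Lemma~\ref{LEM:moments} and the inequality \(j^3\le27\cdot3^{j-3}\),
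\[
|w_W(G)-w_{T_q}(G)|\le\st(G)\cdot2j^3(2D)^{j-3}\beta\le54\beta\st(G)\,\theta^{j-3}.\qedhere
\]
\end{proof}

The next lemma is proved by an induction on ratios of partition functions, in the manner of Dobrushin~\cite{dobrushin}. The non-vanishing of \(Z_F\) is standard; the main point is the bound on \(\Xi_F\).

\begin{lemma}\label{LEM:partition}
There is an absolute constant \(c_0>0\) with the following property. Let \(\Delta\ge1\), and let \(F\) have maximum degree at most \(\Delta\). Then \(Z_F\) has no zero in \(\BB_{c_0/\Delta}\). If logarithms are chosen to vanish at \(w=0\), and
\[
\Xi_F(w)=\log Z_F(w)-\sum_{a\in V(F)}\frac{\log Z_{K_{\deg a+1}}(w)}{\deg a+1},
\]
then \(|\log Z_F|=O(e(F)/\Delta)\) and \(|\Xi_F|=O(\iota(F)/\Delta^2)\) on \(\BB_{c_0/\Delta}\).
\end{lemma}

\begin{proof}
Put \(\theta=c_0/\Delta\) and fix \(w\in\BB_\theta\). Let \(a\in V(F)\), and let \(B\) be a set of \(i\le2\) other vertices. At most \(4^NN^i\Delta^{N-i}\) subtrees of \(F\) with \(N\) edges contain \(B\cup\{a\}\). Indeed, such a subtree is specified by a plane tree rooted at \(a\), the nodes mapped to \(B\), and the images of the other nodes. There are no such subtrees if \(N<i\). Summing over \(N\), we find an absolute constant \(K\) such that, for \(c_0\le1/64\),
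\begin{equation}\label{eq:tree-sum}
\sum_{S\supseteq B\cup\{a\},\ |S|\ge2}\st(F[S])\,\theta^{|S|-1}|S|\,2^{|S|}\le
\begin{cases}Kc_0&\text{if }i=0,\\ K\theta^i&\text{if }i=1,2.\end{cases}
\end{equation}
Choose \(c_0\le1/64\) with \(Kc_0\le1/2\).

Let \(R(F,a)=Z_F/Z_{F-a}\). Sorting the families \(\mathcal S\) by the set that contains \(a\) gives
\begin{equation}\label{eq:recursion}
R(F,a)=1+\sum_{S\ni a,\ |S|\ge2}w(F[S])\frac{Z_{F-S}}{Z_{F-a}},
\qquad
\frac{Z_{F-S}}{Z_{F-a}}=\prod_{u\in S\setminus\{a\}}\frac1{R(F_u,u)} .
\end{equation}
Here the vertices of \(S\setminus\{a\}\) are deleted from \(F-a\) in a fixed order, and \(F_u\) is the graph just before \(u\) is deleted. By \eqref{eq:tree-sum} and induction on \(v(F)\), all the ratios are defined and satisfy \(|R(F,a)-1|\le1/2\). Hence \(Z_F\ne0\), and
\[
\log Z_F=\log Z_{F-a}+\Log R(F,a),
\]
where \(\Log\) is the principal branch. Note that \(\Log\) is \(2\)-Lipschitz on the disc \(|R-1|\le1/2\).

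Let \(F'\) be obtained from \(F\) by deleting an edge \(bb'\). We claim that
\begin{equation}\label{eq:influence}
|R(F,a)-R(F',a)|\le
\begin{cases}2K\theta&\text{if }a\in\{b,b'\},\\ A\theta^2&\text{otherwise},\end{cases}
\qquad\text{where }A=4K+8K^2 .
\end{equation}
If \(a\in\{b,b'\}\), then \(F-a=F'-a\). So only the terms of \eqref{eq:recursion} with \(b,b'\in S\) change, and \eqref{eq:tree-sum} gives the bound. For \(a\notin\{b,b'\}\) we use induction on \(v(F)\). The terms with \(b,b'\in S\) contribute at most \(2K\theta^2\) to the difference. In every other term, \(w(F[S])\) is unchanged, and the product in \eqref{eq:recursion} changes by at most
\[
2^{|S|}\sum_{u\in S\setminus\{a\}}|R(F_u,u)-R(F'_u,u)| .
\]
Each summand is at most \(2K\theta\) if \(u\in\{b,b'\}\), and at most \(A\theta^2\) otherwise. By \eqref{eq:tree-sum}, the total difference is at most
\[
2K\theta^2+2\cdot K\theta\cdot2K\theta+Kc_0\cdot A\theta^2\le A\theta^2 .
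\]
This proves \eqref{eq:influence}. Its first case shows that deleting an edge changes \(\log Z_F\) by at most \(4K\theta\). Hence \(|\log Z_F|\le4K\theta e(F)\).

Finally, order \(V(F)\) uniformly at random. Let \(F^a\) be the subgraph induced by \(a\) and the earlier vertices, and let \(n_a\) be the degree of \(a\) in \(F^a\). Then \(\log Z_F=\sum_a\Log R(F^a,a)\). In \(F^a\), first delete all edges between the neighbors of \(a\) and the vertices outside its closed neighborhood, and then add all missing edges between neighbors of \(a\). The maximum degree stays at most \(\Delta\), and the component of \(a\) becomes \(K_{n_a+1}\). Each modified pair avoids \(a\), and forms with \(a\) an induced three-vertex path of \(F\) in which \(a\) comes last. So there are at most \(\iota(F)\) modifications over all \(a\), and \eqref{eq:influence} yields
\[
\Bigl|\log Z_F-\sum_a\bigl(\log Z_{K_{n_a+1}}-\log Z_{K_{n_a}}\bigr)\Bigr|\le2A\theta^2\iota(F).
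\]
Each \(n_a\) is uniform on \(\{0,\dots,\deg a\}\). Taking expectations, the differences telescope, and we obtain \(|\Xi_F|\le2A\theta^2\iota(F)\).
\end{proof}

If \(w_W\in\BB_{c_0/\Delta}\), then all the ratios above are positive reals. So \(\log Z_F(w_W)=\log t(F,W)\), and \(\Xi_F(w_W)\) is the quantity \(\Xi_F(W)\) in \eqref{eq:Xi-intro}. We now derive the estimates used in the main proofs.

\begin{lemma}\label{LEM:estimates}
There is an absolute constant \(c_1>0\) with the following property. Let \(\Delta\ge1\), let \(F\) have maximum degree at most \(\Delta\), and write \(e=e(F)\), \(\iota=\iota(F)\) and \(\kappa=\kappa(F)\). If \(W\) is a graphon with \(q=q(W)\) and \(0<D=D(W)\le c_1/\Delta\), then
\begin{align}
\log t(F,W)-\log\Psi_F(q)&=\kappa\eps+\frac\iota2(\eps-\tau)+O(e\Delta^2D\beta),\label{eq:E1}\\
\Xi_F(W)-\Xi_F(T_q)&=\frac\iota6(\eps-3\tau)+O(\iota\Delta D\beta).\label{eq:E2}
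\end{align}
If \(0<q\le c_1/\Delta\) and \(\lambda_F(q)=-\frac{\dd}{\dd q}\log\Psi_F(q)\), then
\begin{equation}\label{eq:E3}
\lambda_F(q)=e\bigl(1+O(\Delta q)\bigr),\qquad
\frac{\dd}{\dd q}\Xi_F(T_q)=O(\iota q),\qquad
\frac{\dd\lambda_F}{\dd x}=O\Bigl(\frac{e\Delta}x\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let \(\theta_0=c_0/\Delta\), and let \(\Phi\) be either \(\log Z_F\) or \(\Xi_F\). This is a holomorphic function of finitely many variables \(w(G)\). By Lemma~\ref{LEM:partition}, it is bounded on \(\BB_{\theta_0}\) by some \(M\), where \(M=O(e/\Delta)\) or \(M=O(\iota/\Delta^2)\), respectively. Give \(w(G)\) the degree \(v(G)-1\), and write \(\Phi=\sum_{N\ge1}\Phi_N\) with \(\Phi_N\) homogeneous of degree \(N\). By Appendix~\ref{APP:calc}, with \(P_3\) the three-vertex path,
\begin{equation}\label{eq:taylor}
\begin{aligned}
(\log Z_F)_1&=e\,w(K_2),&(\log Z_F)_2&=\iota\,w(P_3)+\kappa\,w(K_3)-\bigl(\iota+3\kappa+\tfrac e2\bigr)w(K_2)^2,\\
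(\Xi_F)_1&=0,&(\Xi_F)_2&=\iota\bigl(w(P_3)-\tfrac13w(K_3)\bigr).
\end{aligned}
\end{equation}

For \(w\in\BB_{\theta_0}\), apply Cauchy's estimate in \(\zeta\) to \(\Phi\) at the weight \(G\mapsto\zeta^{v(G)-1}w(G)\), where \(|\zeta|\le1\). This gives \(|\Phi_N|\le M\) on \(\BB_{\theta_0}\). By homogeneity, \(|\Phi_N|\le M(2\theta/\theta_0)^N\) on \(\BB_{2\theta}\). If \(w,u\in\BB_\theta\), then \(w+\zeta u\in\BB_{2\theta}\) for \(|\zeta|\le1\), so the directional derivative \(\partial_u\Phi_N(w)\) obeys the same bound. Hence, for \(\theta\le\theta_0/4\) and \(N_0\in\{2,3\}\),
\begin{equation}\label{eq:tail}
\sum_{N\ge N_0}|\partial_u\Phi_N(w)|=O\bigl(M(\Delta\theta)^{N_0}\bigr)\qquad\text{for all }w,u\in\BB_\theta .
\end{equation}

Take \(\theta=6D\) and integrate along the segment from \(w_{T_q}\) to \(w_W\). By Lemma~\ref{LEM:weights} and \eqref{eq:tail}, the terms with \(N\ge3\) change by \(O(M\Delta^3D\beta)\) in total. Furthermore,
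\[
w_W(K_2)=-q,\qquad w_W(P_3)=s_3(W),\qquad w_W(K_3)=2s_3(W)+\tau .
\]
By \eqref{eq:eps}, these three values exceed their counterparts for \(T_q\) by \(0\), \((\eps-\tau)/2\) and \(\eps\). Substituting into \eqref{eq:taylor} proves \eqref{eq:E1} and \eqref{eq:E2}.

For \eqref{eq:E3}, let \(\xi\in\mathbb C\) satisfy \(|\xi-x|\le x^2\), and put \(\xi'=1-k\xi\). For \(G\) with \(j\) vertices, define
\[
w_\xi(G)=\mu(G)\bigl(k\xi^j+(\xi')^j\bigr),\qquad
u_\xi(G)=\mu(G)\,\frac j2\sum_{i=0}^{j-2}\xi^i(\xi')^{j-2-i}.
\]
By \eqref{eq:derivatives} and \eqref{eq:LS-weight}, we have \(w_x=w_{T_q}\) and \(u_x=\frac{\dd}{\dd q}w_{T_q}\). Since \(|\xi|,|\xi'|\le2x\) and \(k|\xi|+|\xi'|\le4\), we have \(w_\xi\in\BB_\theta\) and \(u_\xi\in\theta^{-1}\BB_\theta\) for \(\theta=8x\). Also \(u_\xi(K_2)=-1\). So \eqref{eq:taylor} and \eqref{eq:tail} with \(N_0=2\) give
\[
\partial_{u_\xi}\log Z_F(w_\xi)=-e+O(e\Delta x)\qquad\text{and}\qquad\partial_{u_\xi}\Xi_F(w_\xi)=O(\iota x).
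\]
Taking \(\xi=x\) proves the first two estimates in \eqref{eq:E3}. The third is Cauchy's estimate on the disc \(|\xi-x|\le x^2\).
\end{proof}

In particular, if \(F\) has an edge and \(\Delta q_0\) is sufficiently small, then \(\Psi_F\) is positive and strictly decreasing on \([0,q_0]\).

The last lemma bounds the non-degrees. For a graphon \(W\) and a point \(v\), define
\[
I_F(v)=\sum_{a\in V(F)}\int\Bigl(1-\prod_{b\sim a}W(v,y_b)\Bigr)\prod_{bb'\in E(F-a)}W(y_b,y_{b'})\,\dd y .
\]
This is the rate at which \(t(F,W)\) grows when points like \(v\) are made adjacent to everything.

\begin{lemma}\label{LEM:nondegree}
Let \(F\) have maximum degree \(\Delta\ge1\), and let \(W\) be a graphon with \(t(F,W)>0\). If \(\eta\le1/(2\Delta)\) and \(I_F(v)\le\eta\,e(F)\,t(F,W)\) for almost every \(v\), then \(D(W)\le\eta\).
\end{lemma}

\begin{proof}
Let \((y_a)_{a\in V(F)}\) be random with density \(\prod_{ab\in E(F)}W(y_a,y_b)/t(F,W)\), and put
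\[
h_a(v)=\EE\Bigl[1-\prod_{b\sim a}W(v,y_b)\Bigr].
\]
Since \(W\le1\), we have \(\sum_ah_a(v)\le I_F(v)/t(F,W)\le\eta e(F)\) for almost every \(v\). Fix such a \(v\).

For adjacent vertices \(a,b\) and a point \(u\), let
\[
X_{ab}=\prod_{b'\sim a,\ b'\ne b}W(v,y_{b'})\qquad\text{and}\qquad Y_b(u)=\prod_{b'\sim b}W(u,y_{b'}).
\]
Neither depends on \(y_b\). Given the other coordinates, \(y_b\) has density \(Y_b(u)/\int Y_b\ge Y_b(u)\). Using \(XY\ge X+Y-1\) for \(X,Y\in[0,1]\), we get
\[
\EE\bigl[U(v,y_b)X_{ab}\bigr]\ge\int U(v,u)\,\EE\bigl[X_{ab}Y_b(u)\bigr]\,\dd u
\ge\int U(v,u)\bigl(1-h_a(v)-h_b(u)\bigr)\,\dd u .
\]
We also have \(1-\prod_{b\sim a}W(v,y_b)\ge\sum_{b\sim a}U(v,y_b)X_{ab}\), since among independent trials, at least one failure is at least as likely as exactly one. Summing over all ordered pairs of adjacent vertices gives
\[
\eta e(F)\ge\sum_ah_a(v)\ge d(v)\bigl(2e(F)-2\Delta\eta e(F)\bigr)\ge d(v)\,e(F).\qedhere
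\]
\end{proof}

\section{Proofs of the Main Theorems}\label{SEC:MainProof}
\noindent
Throughout this section, we write \(e=e(F)\) and \(\iota=\iota(F)\).

\begin{proof}[\bf Proof of Theorem~\ref{THM:core}]
The assumption on \(j\) gives \(j\ge\Delta+2\). Let \(q=q(W)\), \(D=D(W)\) and \(\eta=jD\le c\sigma\). By Theorem~\ref{THM:cliques},
\begin{equation}\label{eq:smaller-cliques}
t(K_s,W)\le\Psi_s(q_0)\qquad\text{for all }1\le s\le j .
\end{equation}
In particular, \(q_0\le q\le D\). We may assume that \(D>0\), since otherwise \(W=1\) almost everywhere and \(q_0=0\). For sufficiently small \(c\), Lemma~\ref{LEM:estimates} applies to both \(F\) and \(K_j\). Put
\[
g=q-q_0\ge0\qquad\text{and}\qquad E=\log t(F,W)-\log\Psi_F(q_0).
\]
By \eqref{eq:cherries}, we have \(\kappa(F)+\iota/2\le(\Delta-1)e/2\). Hence \eqref{eq:E1} and \eqref{eq:E3} give
\begin{equation}\label{eq:E-bound}
\frac Ee\le\frac{\Delta-1}2\,\eps+O(\eta\Delta\beta)-\bigl(1+O(\eta)\bigr)g .
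\end{equation}
We distinguish three cases, taking \(c\) sufficiently small in each.

\medskip
\noindent\underline{\textbf{The case when \(\tau\le\eps\):}} Here \(\beta\le2\eps\). Apply \eqref{eq:E1} and \eqref{eq:E3} to \(K_j\). By the hypothesis on \(t(K_j,W)\),
\[
\bigl(1+O(\eta)\bigr)\binom j3\eps=\log\frac{t(K_j,W)}{\Psi_j(q)}\le\log\frac{\Psi_j(q_0)}{\Psi_j(q)}=\bigl(1+O(\eta)\bigr)\binom j2g .
\]
Thus \(\eps\le(1+O(\eta))\,3g/(j-2)\). Substituting into \eqref{eq:E-bound} gives
\[
E\le eg\bigl(-\sigma+O(\eta)\bigr)\le-\sigma eg/2\le0 .
\]
If \(E=0\), then \(g=0\), and so \(\beta=0\). By Lemma~\ref{LEM:weights}, \(W\) is then weakly isomorphic to \(T_{q_0}\).

\medskip
\noindent\underline{\textbf{The case when \(\tau>\eps\) and \(g\ge\Delta\beta\):}} Here \(g>0\), and \eqref{eq:E-bound} gives \(E\le eg(-\frac12+O(\eta))<0\).

\medskip
\noindent\underline{\textbf{The case when \(\tau>\eps\) and \(g<\Delta\beta\):}} Every clique in \eqref{eq:Xi-intro} has at most \(\Delta+1\) vertices. So \eqref{eq:smaller-cliques} implies that \(E\le\Xi_F(W)-\Xi_F(T_{q_0})\). Using \eqref{eq:E2}, \eqref{eq:E3} and \(\eps-3\tau\le-\beta\), we obtain
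\[
E\le\iota\Bigl(-\frac\beta6+O(\Delta D\beta)+O(Dg)\Bigr)=\iota\beta\Bigl(-\frac16+O(\eta)\Bigr)\le-\frac{\iota\beta}{12}.
\]
As \(\beta>0\), we have \(E\le0\), with strict inequality when \(\iota>0\).
\end{proof}

We now remove the assumption on \(D(W)\). Let \(J\ge3\) be an integer, and let \(0<q_0\le1/(J-1)\) be such that \(\Delta q_0\) is sufficiently small. For a graphon \(W\), define
\[
\hat q(W)=\max\{q\in[0,q_0]:\ t(K_J,W)\le\Psi_J(q)\}\qquad\text{and}\qquad
f(W)=\frac{t(F,W)}{\Psi_F(\hat q(W))}.
\]
The function \(f\) is continuous and \(f(T_{q_0})=1\). By compactness it attains a maximum, which is at least \(1\). We call a graphon attaining it a \emph{maximizer}. If \(\hat q(W)=0\), then \(W=1\) almost everywhere and \(D(W)=0\). The other maximizers satisfy the following condition.

\begin{claim}\label{CLAIM:variation}
Let \(W\) be a maximizer with \(\hat q=\hat q(W)>0\). Then for almost every \(v\),
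\[
\frac{I_F(v)}{t(F,W)}\le\frac{\lambda_F(\hat q)}{|\Psi_J'(\hat q)|}\,I_{K_J}(v).
\]
\end{claim}

\begin{proof}
Let \(A\subseteq\Omega\) be measurable. Form \(W_\delta\) by transferring a proportion \(\delta\) of the measure on \(A\) to a new set of points, adjacent to all points and to each other. For every graph \(G\), the density \(t(G,W_\delta)\) is a non-decreasing polynomial in \(\delta\in[0,1]\), with derivative \(\int_AI_G\) at \(0\). Maximality gives
\[
\log t(F,W_\delta)-\log t(F,W)\le\log\Psi_F(\hat q(W_\delta))-\log\Psi_F(\hat q).
\]
If \(t(K_J,W)<\Psi_J(q_0)\), then the right-hand side vanishes for small \(\delta\). Otherwise \(t(K_J,W_\delta)=\Psi_J(\hat q(W_\delta))\) for all \(\delta\ge0\), and the right-hand side has derivative \(\lambda_F(\hat q)|\Psi_J'(\hat q)|^{-1}\int_AI_{K_J}\) at \(0\). In both cases, the claimed inequality holds after integration over \(A\). Since \(A\) is arbitrary, it holds almost everywhere.
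\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{THM:Main}]
The case \(q_0=0\) is trivial, so let \(q_0>0\). Take \(C\) sufficiently large, and use the construction above with \(J=\lfloor r/2\rfloor\). We first show that every maximizer \(W\) satisfies
\begin{equation}\label{eq:D-bound}
D(W)\le\frac8{J-1}.
\end{equation}
We may assume that \(\hat q=\hat q(W)>0\). Let \(k,x,z\) be the parameters of \(T_{\hat q}\), so that \(k+1\ge r\ge2J\). By Theorem~\ref{THM:cliques} and \(z<x\),
\[
I_{K_J}(v)\le J\,t(K_{J-1},W)\le J\,\Psi_{J-1}(\hat q)\le J!\binom{k+1}{J-1}x^{J-1}.
\]
Combining this with \eqref{eq:derivatives} and \(kx\le1\), we get
\[
\frac{I_{K_J}(v)}{|\Psi_J'(\hat q)|}\le\frac{2xk(k+1)}{(J-1)(k+2-J)}\le\frac4{J-1}.
\]
Also \(\lambda_F(\hat q)\le2e\) by \eqref{eq:E3}. So Claim~\ref{CLAIM:variation} and Lemma~\ref{LEM:nondegree} give \eqref{eq:D-bound}.

Let \(j=3\Delta\), for which \(\sigma\ge1/2\). For large \(C\), we have \(j<J\) and \(8/(J-1)\le c\sigma/j\). By Theorem~\ref{THM:cliques}, every maximizer \(W\) satisfies \(t(K_j,W)\le\Psi_j(\hat q(W))\). Theorem~\ref{THM:core} now shows that \(f(W)\le1\). Thus the maximum of \(f\) is \(1\). If \(\iota>0\), it also shows that every maximizer \(W\) is weakly isomorphic to \(T_{\hat q(W)}\).

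Finally, let \(W\) be any graphon with \(t(K_r,W)\le\Psi_r(q_0)\). Then \(\hat q(W)=q_0\) by Theorem~\ref{THM:cliques}. Hence \(t(F,W)/\Psi_F(q_0)=f(W)\le1\), with equality only if \(W\) is a maximizer.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{THM:concave}]
Fix \(k\ge r-1\), and parametrize the corresponding piece of the curve by \(x\in(1/(k+1),1/k)\). By \eqref{eq:derivatives}, its slope is
\[
\frac{\Psi_r'(q)}{\Psi_F'(q)}=\frac{r!}2\binom{k-1}{r-2}\cdot\frac1{\Psi_F(q)}\cdot\frac{x^{r-2}}{\lambda_F(q)} .
\]
As \(x\) increases, \(q\) increases and \(\Psi_F(q)\) decreases. By \eqref{eq:E3}, for sufficiently large \(C\),
\[
\frac{\dd}{\dd x}\log\frac{x^{r-2}}{\lambda_F(q)}=\frac{r-2+O(\Delta)}x>0 .
\]
So the slope is strictly increasing in \(x\), and therefore strictly decreasing as a function of \(\Psi_F(q)\).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{THM:threshold}]
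(1) Fix \(F\) and \(r\), and note that \(\Delta<r-1\). Use the construction above with \(J=r\), and let \(q_0\to0\). All terms \(o(1)\) below are uniform over maximizers \(W\) and points \(v\).

Let \(W\) be a maximizer with \(\hat q=\hat q(W)>0\). Since \(1-q(W)\ge t(F,W)\ge\Psi_F(\hat q)=1-o(1)\), we have \(q(W)=o(1)\). Writing \(\rho=1-d(v)\), it follows that
\[
I_F(v)=\sum_a(1-\rho^{\deg a})+o(1)\qquad\text{and}\qquad I_{K_r}(v)=r(1-\rho^{r-1})+o(1).
\]
By \eqref{eq:E3}, we have \(\lambda_F(\hat q)=e+o(1)\) and \(|\Psi_r'(\hat q)|=\binom r2+o(1)\). For \(0\le\rho<1\), the sequence \((1-\rho^n)/n\) is strictly decreasing in \(n\ge1\). Thus \(\sum_a(1-\rho^{\deg a})\ge2e(1-\rho^\Delta)/\Delta\), and Claim~\ref{CLAIM:variation} gives
\[
\frac{1-\rho^\Delta}\Delta-\frac{1-\rho^{r-1}}{r-1}\le o(1)\qquad\text{for almost every }v .
\]
The left-hand side is a continuous function of \(\rho\) that is positive on \([0,1)\). Hence \(D(W)=o(1)\). For sufficiently small \(q_0\), Theorem~\ref{THM:core} with \(j=r\) therefore shows that the maximum of \(f\) is \(1\). This gives \eqref{eq:main} with \(q=q_0\).

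(2) Let \(G\) be the complete multipartite graph with \(n\) classes of size \(2\) and \(2n\) classes of size \(1\), let \(W\) be its graphon, and let \(n\to\infty\). Then
\[
\tau=0,\qquad D=\frac1{2n},\qquad q=\frac3{8n},\qquad s_3(W)=\frac5{32n^2},\qquad s_3(T_q)=\frac{9+o(1)}{64n^2}.
\]
So \(\beta=\eps>0\) for large \(n\), by \eqref{eq:eps}. Choose \(q_0\) with \(\Psi_r(q_0)=t(K_r,W)\); then \(q_0\le q\) by Theorem~\ref{THM:cliques}. Applying \eqref{eq:E1} and \eqref{eq:E3} to \(K_r\) gives \(q-q_0=(\frac{r-2}3+o(1))\eps\). Since \(\kappa(F)=0\) and \(\iota=(\Delta-1)e\), the same estimates for \(F\) give
\[
\log\frac{t(F,G)}{\Psi_F(q_0)}=e\eps\Bigl(\frac{\Delta-1}2-\frac{r-2}3+o(1)\Bigr).
\]
This is positive for large \(n\) when \(r<(3\Delta+1)/2\). As \(q_0\to0\), the result follows.
\end{proof}

\section{Concluding Remarks}\label{SEC:concluding}

\subsection{Stability of Theorem~\ref{THM:ordinary-main}}
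\noindent
When \(F\) is a clique, the extremal structure is far from unique: the edges between two classes of \(T_{q,n}\) can be replaced by other triangle-free graphs~\cite{PR,KLPS,MWZ,LLZ}. A single induced three-vertex path in \(F\) removes this freedom.

\begin{theorem}\label{THM:stability}
Let \(F\) and \(r\) be as in Theorem~\ref{THM:ordinary-main}, and suppose that \(F\) is not a disjoint union of cliques. For every \(\gamma>0\), there are \(\delta>0\) and \(n_0\) with the following property. If \(q\in[0,1/(r-1)]\) and a graph \(G\) on \(n\ge n_0\) vertices satisfies
\[
t(K_r,G)\le\Psi_r(q)+\delta\qquad\text{and}\qquad t(F,G)\ge\Psi_F(q)-\delta,
\]
then \(G\) can be turned into a copy of \(T_{q,n}\) by changing at most \(\gamma n^2\) pairs.
\end{theorem}

\begin{proof}
Otherwise there are counterexamples \((G_i,q_i)\) with \(\delta_i\to0\) and \(n_i=v(G_i)\to\infty\). Passing to a subsequence, we may assume that \(q_i\to q\) and that \(G_i\) converges to a graphon \(W\). Then \(t(K_r,W)\le\Psi_r(q)\) and \(t(F,W)\ge\Psi_F(q)\). By Theorem~\ref{THM:Main}, \(W\) is weakly isomorphic to \(T_q\).

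Thus both \(G_i\) and \(T_{q_i,n_i}\) converge to \(T_q\) in the cut distance~\cite{lovasz}. If \(q=0\), both graphs have \(o(n_i^2)\) non-edges. If \(q>0\), each has a vertex partition with the same limiting proportions as \(T_q\), with \(o(n_i^2)\) edges inside the classes and \(o(n_i^2)\) non-edges between them. In either case the two graphs are at edit distance \(o(n_i^2)\), a contradiction.
\end{proof}

\subsection{The Optimal Threshold}
\noindent
We have not tried to optimize \(C\), and Theorem~\ref{THM:ordinary-main} does not reprove Theorem~\ref{THM:cliques}, which it uses as an input. Our results also leave open the shape of \(\varphi_{F,H}\) when \(H\) is not a clique. For cliques, Theorem~\ref{THM:threshold} suggests a candidate for the true threshold.

\begin{problem}
Does \eqref{eq:main} hold for all \(q\in[0,1/(r-1)]\) whenever \(F\) has maximum degree \(\Delta\) and \(r>(3\Delta+1)/2\)?
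\end{problem}

\appendix

\section{Supplementary Calculations}\label{APP:calc}

\noindent\textbf{\underline{Verification for Equation~\eqref{eq:derivatives}.}}
For fixed \(k\), we have \(z=1-kx\) and \(\dd q/\dd x=2k(x-z)\). Also
\[
\frac{\dd}{\dd x}(kx^j+z^j)=jk(x^{j-1}-z^{j-1}),
\]
which gives the first formula. For the second, note that \(\Psi_r/r!=\binom krx^r+\binom k{r-1}x^{r-1}z\). Since \(r\binom kr=(k-r+1)\binom k{r-1}\),
\[
\frac1{r!}\frac{\dd\Psi_r}{\dd x}=\binom k{r-1}x^{r-2}\bigl((k-r+1)x+(r-1)z-kx\bigr)=-k\binom{k-1}{r-2}x^{r-2}(x-z).
\]
Dividing by \(\dd q/\dd x\) gives the result.\qed

\medskip
\noindent\textbf{\underline{Verification for Equation~\eqref{eq:taylor}.}}
Let \(p=\iota+3\kappa=\sum_a\binom{\deg a}2\). The graph \(F\) has \(\binom e2-p\) pairs of disjoint edges, so
\[
(Z_F)_1=e\,w(K_2)\qquad\text{and}\qquad(Z_F)_2=\iota\,w(P_3)+\kappa\,w(K_3)+\Bigl(\binom e2-p\Bigr)w(K_2)^2 .
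\]
The formulas for \(\log Z_F\) follow from \((\log Z_F)_1=(Z_F)_1\) and \((\log Z_F)_2=(Z_F)_2-\frac12(Z_F)_1^2\). They are linear in \((e,\iota,\kappa)\). Summing the triple of \(K_{\deg a+1}\), divided by \(\deg a+1\), over all \(a\) gives
\[
\Bigl(\sum_a\frac{\deg a}2,\ 0,\ \frac13\sum_a\binom{\deg a}2\Bigr)=\Bigl(e,\ 0,\ \kappa+\frac\iota3\Bigr).
\]
The formulas for \(\Xi_F\) are therefore obtained by substituting the difference \((0,\iota,-\iota/3)\).\qed

\end{document}
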